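# Bethe vacua and non-unitary modular matrices of $SU(N)$ S-fold SCFTs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gang and Kim found that the topological twist of $T[SU(2)]/SU(2)_k$ has modular data of Haagerup–Izumi type. We extend their result on the modular matrices to every $SU(N)$ and to every circular quiver of $T[SU(N)]$ walls with levels $k_j\ge2$, not all equal to $2$. We classify the Bethe vacua completely by degenerating them to fixed points on a Hilbert scheme. They are labelled by partitions placed on periodic orbits of the monodromy, and their handle-gluing operators obey a hook formula. We give explicit $S$ and $T$ matrices, and prove that they satisfy the $SL(2,\mathbb Z)$ relations and reproduce the handle-gluing and fibering operators of every vacuum.

## 1 Introduction

A 3D $\mathcal N=4$ SCFT without Coulomb and Higgs branches is expected to become a semisimple non-unitary TQFT after a topological twist [2]. Its Bethe vacua $\alpha$ then label the anyons. The handle-gluing and fibering operators give part of the modular data:
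$$\mathcal H_\alpha=S_{0\alpha}^{-2},\qquad \mathcal F_\alpha/\mathcal F_0=T_{\alpha\alpha}.\tag{1.1}$$
Gang and Kim [1] applied this to the S-fold theory $T[SU(2)]/SU(2)_k$. They completed the result to modular data of rank $2k+2$, generalizing Haagerup–Izumi data, and asked for the extension to larger gauge groups.

The later work on these TQFTs that we know of stays with $SU(2)$. Boundary characters were proposed in [3]. Jeong and Sohn [4] studied quivers with several nodes and found vacua by ansätze. Evans [5] analysed an abelian dual description for general monodromy, and proved completeness of the non-degenerate vacua for a class of monodromies.

On the algebraic side, the $SU(2)$ data are graftings of two Weil representations [6]. Schopieray [7] has recently generalized this grafting to other Weyl groups, by specializing Deligne–Lusztig theory at a real quadratic unit. In type $A$ his construction gives pairs $(S,T)$ of arbitrary rank satisfying the $SL(2,\mathbb Z)$ relations.

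In this paper we solve the gauge theory problem for all $N$. The difficulty is that many vacua collide in the twist limit, so the limiting Bethe equations cannot separate them. We rewrite the Bethe equations as a fixed point problem on a smooth family whose special fibre is a Hilbert scheme, and prove that no vacuum is lost at infinity. The main results are the classification (2.14), the operators (2.15) and (2.17), and the Witten index (2.18). They match the matrices (2.22) exactly. These matrices follow the type $A$ pattern of [7], in a non-unitary normalization and with the finite groups dictated by the gauge theory. We claim no novelty for that pattern. What is new is its appearance in S-fold theories for all $N$, and the solution of those theories.

Three points delimit the claims.

* We use the Bethe equations in matrix form. This form also counts solutions at which the abelianized variables are singular.
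* As in [1], (1.1) fixes only $T$ and the vacuum row of $S$, up to signs. Identifying the other entries with those of the TQFT is a proposal, which we check against linked Wilson loops.
* For $N\ge3$ we do not prove that the Verlinde coefficients are non-negative integers.

## 2 Non-unitary TQFTs from $SU(N)$ S-fold SCFTs

We first express the handle-gluing operator in terms of the monodromy. We then find all vacua in the twist limit, and finally assemble the modular matrices.

### 2.1 The S-fold SCFTs and their BPS partition functions

Join $n$ copies of $T[SU(N)]$ [8] in a circle. At each node, gauge the diagonal of the Coulomb symmetry of one copy and the Higgs symmetry of the next:
$$\mathcal S_{N,\vec k}=\frac{T[SU(N)]^{\otimes n}}{SU(N)_{k_1}\times\cdots\times SU(N)_{k_n}},\qquad k_j\ge2,\ \text{not all equal to }2.\tag{2.1}$$
Define
$$M=\begin{pmatrix}0&1\\-1&k_n\end{pmatrix}\cdots\begin{pmatrix}0&1\\-1&k_1\end{pmatrix},\qquad \kappa=\operatorname{tr}M=q+q^{-1},\qquad q>1 .$$
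Every conjugacy class of $SL(2,\mathbb Z)$ with trace greater than $2$ has a representative of this form. For $n=1$ we have $\kappa=k$.

**One wall.** The wall is the quiver $U(1)-U(2)-\cdots-U(N-1)-[N]$. Let $\sigma^r=(\sigma^r_1,\dots,\sigma^r_r)$ be the Coulomb parameters, $X=\sigma^N$ the masses and $Y$ the FI parameters. Put $x=e^X$ and $y=e^Y$.

The adjoint chirals have fugacity $t=e^\tau$ and R-charge $1+\nu$. The bifundamentals have R-charge $(1-\nu)/2$. The two twist limits are $t\to1$ at $\nu=\pm1$. We write
$$\operatorname{sh}u=2\sinh\tfrac u2,\qquad \eta(u)=\frac{\operatorname{sh}(u+\tau/2)}{\operatorname{sh}(u-\tau/2)},\qquad \Delta(\sigma)=\prod_{i<j}\operatorname{sh}\sigma_{ij},$$
with $\sigma_{ij}=\sigma_i-\sigma_j$ and $|\sigma|=\sum_i\sigma_i$. If $L'=-\log\operatorname{sh}$, the twisted superpotential is
$$\begin{aligned}\mathcal W_T=&-\sum_{r=1}^NY_r\big(|\sigma^r|-|\sigma^{r-1}|\big)+\sum_{r<N}\sum_{i,b}\Big[L(\sigma^r_i-\sigma^{r+1}_b-\tfrac\tau2)-L(\sigma^r_i-\sigma^{r+1}_b+\tfrac\tau2)\Big]\\&+\sum_{r<N}\Big(rL(\tau)+\sum_{i<j}\big[L(\sigma^r_{ij}+\tau)-L(\sigma^r_{ij}-\tau)\big]\Big).\end{aligned}\tag{2.2}$$
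Set $\beta^r_i=\prod_b\eta(\sigma^r_i-\sigma_b^{r+1})$ and $p^r_i=y_r\prod_c\eta(\sigma^{r-1}_c-\sigma^r_i)$. The Bethe equations are
$$\beta_i^r=\frac{p_i^r}{y_{r+1}}\prod_{j\ne i}\frac{\operatorname{sh}(\sigma^r_{ij}+\tau)}{\operatorname{sh}(\sigma^r_{ij}-\tau)}.\tag{2.3}$$
The momenta conjugate to $X$ and $Y$ are $p=p^N=e^{-\partial_X\mathcal W_T}$ and $a=e^{-\partial_Y\mathcal W_T}$. Up to constant phases, the axial flux operator and the handle-gluing operator are [9]
$$\Pi_T=e^{\partial_\tau\mathcal W_T}=\prod_{r<N}\frac{G_r}{\prod_{i,j}\operatorname{sh}(\sigma^r_{ij}+\tau)},\qquad \mathcal H_T=\Pi_T^{\,\nu}\,\det(\partial_\sigma^2\mathcal W_T)\prod_{r<N}\frac{G_r}{\Delta(\sigma^r)^2},\tag{2.4}$$
where $G_r^2=\prod_{i,b,\pm}\operatorname{sh}(\sigma_i^r-\sigma_b^{r+1}\pm\tau/2)$.

We use the known solution of (2.3) in terms of Ruijsenaars–Schneider matrices [10]. For $s\in(\mathbb C^*)^r$ let
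$$\Lambda(s)=V\operatorname{diag}\big(t^{\,j-\frac{r+1}2}\big)V^{-1},\qquad V_{ij}=s_i^{\,j-1}.$$
For generic parameters and every $r\le N$, the following pairs are simultaneously conjugate:
$$(A_r,B_r):=\big(\Lambda(y_{\le r})^{-1}\operatorname{diag}a_{\le r},\ \operatorname{diag}y_{\le r}\big)\ \cong\ \big(\operatorname{diag}e^{\sigma^r},\ \operatorname{diag}(p^r)\Lambda(e^{\sigma^r})\big).\tag{2.5}$$
Take $r=N$ and let traceless $X,Y$ vary modulo permutations. Then (2.5) identifies the generic vacua of the wall with a dense open subset of
$$\mathcal C_t=\{(A,B)\in SL_N^2:\ \operatorname{rank}(t\gamma-1)=1\}/GL_N,\qquad \gamma=B^{-1}ABA^{-1}.\tag{2.6}$$

Write $t\gamma-1=vu$, with $v$ a column and $u$ a row, and put $D(A)=\det(u,uA,\dots,uA^{N-1})$. The symbol $\doteq$ means equality up to a constant phase and a constant power of $t$. We claim that
$$\mathcal H_T\doteq\frac{\Delta(X)\Delta(Y)}{\det(\partial_X\partial_Y\mathcal W_T)}\,\Pi_T^{\,\nu},\qquad \Pi_T\doteq\frac{D(A)}{D(B)},\tag{2.7}$$
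where $\mathcal W_T(X,Y)$ is now evaluated on a solution of (2.3).

**The Hessian.** Consider the matrix of second derivatives of (2.2) with rows $(\sigma,Y)$ and columns $(\sigma,X)$. By the Schur complement formula, its determinant is $\det(\partial^2_\sigma\mathcal W_T)$ times the on-shell $\det(\partial_X\partial_Y\mathcal W_T)$. Group the rows as $(Y_{r+1},\sigma^r)$ and the columns as $\sigma^{r+1}$. The matrix is then block triangular, and its diagonal blocks have determinants
$$J_r=\pm\det\frac{\partial(|\sigma^{r+1}|,\log\beta^r)}{\partial\sigma^{r+1}} .$$

The principal minors of $\Lambda(e^\sigma)^{\pm1}$ are $\prod_{i\in I,j\notin I}\operatorname{sh}(\sigma_{ij}\pm\tau)/\operatorname{sh}\sigma_{ij}$. So (2.3) shows that $\operatorname{diag}(\beta^r)\Lambda^{-1}$ and $\operatorname{diag}(p^r)\Lambda/y_{r+1}$ have the same principal minors. By (2.5),
$$\operatorname{spec}\big(\operatorname{diag}(\beta^r)\Lambda(e^{\sigma^r})^{-1}\big)=\{y_j/y_{r+1}\}_{j\le r}.\tag{2.8}$$
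Let $\mathcal Q(u)=\prod_b\operatorname{sh}(u-\sigma_b^{r+1})$, so that $\beta_i^r=\mathcal Q(\sigma^r_i+\frac\tau2)/\mathcal Q(\sigma^r_i-\frac\tau2)$. Taking the determinant in (2.8) gives
$$\prod_i\mathcal Q(\sigma_i^r+\tfrac\tau2)=G_r\prod_{j\le r}(y_j/y_{r+1})^{1/2},\tag{2.9}$$
which also fixes the branch of $G_r$.

Let $c_m$ be the coefficient of $e^{mu}$ in $\mathcal Q$, for $|m|\le\frac{r-1}2$. The change of variables $\sigma^{r+1}\to(|\sigma^{r+1}|,c_m)$ has Jacobian $\pm\Delta(\sigma^{r+1})$, and
$$\frac{\partial\log\beta_i^r}{\partial c_m}=\frac{e^{m\sigma^r_i}\,(t^{m/2}-\beta^r_i\,t^{-m/2})}{\mathcal Q(\sigma^r_i+\tau/2)} .$$
The determinant of the numerator is $\pm\Delta(\sigma^r)\det(1-\operatorname{diag}(\beta^r)\Lambda^{-1})$. With (2.8) and (2.9) we obtain
$$J_r=\pm\frac{\Delta(\sigma^{r+1})\Delta(\sigma^r)}{G_r}\prod_{j\le r}\operatorname{sh}(Y_j-Y_{r+1}).$$
Multiplying over $r$ and inserting the result in (2.4) proves the first formula in (2.7).

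**The flux operator.** Identify $\mathbb C^r$ with the polynomials $\psi(\omega)$ of degree less than $r$, through their values at $y_1,\dots,y_r$. Then $B_r$ is multiplication by $\omega$ modulo $\prod_i(\omega-y_i)$, and
$$t^{-(r-1)/2}(A_r\psi)(ty_i)=a_i\psi(y_i).$$
Let $u_r$ extract the coefficient of $\omega^{r-1}$, and let $v_r=\prod_i(\omega-ty_i)-\prod_i(\omega-y_i)$. The preceding equation gives $tA_rB_r-B_rA_r=-v_ru_rA_r$.

Put $D_r=\det(u_rA_r^j)_{0\le j<r}$ and $D_r'=\det(A_r^jv_r)_{0\le j<r}$ in the monomial basis. In an eigenbasis of $A_r$, with eigenvalues $s^r=e^{\sigma^r}$, the matrix $B_r$ is a Cauchy matrix with rescaled rows and columns. Its determinant gives
$$D_rD'_r\det A_r\doteq\det B_r\prod_{i,j}(ts^r_i-s^r_j).\tag{2.10}$$

Next let $\Theta(z)=\det(z-A_r)$ and
$$\psi_z=\Theta(z)\prod_{i\le r}(\omega-ty_i)+\operatorname{adj}(z-A_r)A_rv_r .$$
Substitution shows that $t^{-(r-1)/2}z\,\psi_z(ty_i)=a_i\psi_z(y_i)$ for $i\le r$. Generically these $r$ conditions determine $\psi_z$ up to scale. Hence the $\psi_{z_b}$ with $z_b=t^{-1/2}s_b^{r+1}$ are the eigenvectors of $A_{r+1}$.

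Expanding in powers of $z$ shows that the determinant of these eigenvectors is $\pm D_r'\det A_r\prod_{b<c}(z_b-z_c)$. Their top coefficients are $\Theta(z_b)$. Applying the rows $u_{r+1}A_{r+1}^j$ to them therefore gives
$$D_{r+1}D_r'\det A_r\doteq\prod_b\Theta(z_b).\tag{2.11}$$
Divide (2.11) by (2.10) and use (2.9). For $\tilde D_r=D_r(\det B_r/\det A_r)^{(r-1)/2}$ we find
$$\frac{\tilde D_{r+1}}{\tilde D_r}\doteq\frac{G_r}{\prod_{i,j}\operatorname{sh}(\sigma^r_{ij}+\tau)} .$$
The product over $r$ telescopes. We may take $u=u_N$, and $D(B_N)=\pm1$ in the monomial basis. This proves the second formula in (2.7).

**Gluing.** The superpotential of (2.1) is
$$\mathcal W=\sum_j\Big[\frac{k_j}2(X_j,X_j)+\mathcal W_T(X_{j-1},X_j)\Big],\qquad X_0=X_n .$$
At node $j$, let $(y,a)$ belong to the incoming wall and $p'$ to the outgoing one. The $SU(N)$ Bethe equation is $p'_i=\zeta_j\,y_i^{k_j}/a_i$, with $\zeta_j$ independent of $i$. The product over $i$ gives $\zeta_j^N=1$. By (2.5), the equation says that consecutive walls are related by
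$$(A,B)\longmapsto(B,\ \zeta_jB^{k_j-1}A^{-1}B).\tag{2.12}$$
This move preserves $\gamma$, and hence $u$.

Let $\varphi_\zeta$ be the composite of the $n$ moves. *The Bethe vacua are the fixed points of $\varphi_\zeta$ on $\mathcal C_t$, for all $\zeta\in\mathbb Z_N^n$.* This is the matrix form of the Bethe equations. We count all fixed points, whether or not they lie in the dense chart (2.5).

At a fixed point, $\varphi_\zeta(A,B)=g(A,B)g^{-1}$, and we normalize $g$ by $ug=u$. The flux operators of the walls multiply to $D(A)/D(gAg^{-1})=\det g$. The factors $\Delta(X)\Delta(Y)$ cancel against the W-bosons of the nodes.

For a periodic orbit of maps given by generating functions, the Hessian of $\mathcal W$ is $\pm\det(1-d\varphi_\zeta)\prod_j\det(\partial_X\partial_Y\mathcal W_T)$ [11]. This holds in orthonormal coordinates, in which the trace parts of $X$ and $Y$ decouple with determinant $\pm1$. Passing to a coroot basis gives a factor $N$ for each node. Thus
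$$\mathcal H_\alpha\doteq N^n\det(1-d\varphi_\zeta)\,(\det g)^\nu .\tag{2.13}$$
The right side does not refer to the chart, and we use it for all fixed points. It has the form of a Reidemeister torsion times a longitude eigenvalue, as the 3D–3D correspondence suggests [12].

### 2.2 Bethe vacua in the twist limit

The moves (2.12) also act on pairs of numbers, so $\varphi_\zeta$ acts on $\mathbb T=(\mathbb C^*)^2$. For a finite orbit $o$, let $d_o$ be its length and put $q_o=q^{d_o}$. Our first main result is the following.

*For $t\neq1$ close to $1$, all Bethe vacua of $\mathcal S_{N,\vec k}$ are non-degenerate. They are in bijection with the pairs $\alpha=(\zeta,\lambda)$, where $\lambda$ assigns a partition $\lambda_o$ to each finite orbit of $\varphi_\zeta$ on $\mathbb T$, subject to*
$$\sum_od_o|\lambda_o|=N,\qquad\prod_o\prod_{z\in o}z^{|\lambda_o|}=(1,1).\tag{2.14}$$
*In one twist limit,*
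$$\mathcal H_\alpha=\frac{N^n}{\kappa-2}\prod_o\prod_{\square\in\lambda_o}q_o^{-c(\square)}\Big(q_o^{\,h(\square)}+q_o^{-h(\square)}-2\Big),\tag{2.15}$$
*where $h(\square)$ is the hook length and $c(\square)$ is the content. The other twist transposes every partition.*

To state the fibering operator, let $Q\subset P\subset\mathfrak h$ be the root and weight lattices of $SU(N)$. For $w\in S_N$ and $\xi\in\mathfrak h^n$, put $\xi_0=w^{-1}\xi_n$ and $\xi_{n+1}=w\xi_1$. Define
$$(K_w\xi)_j=k_j\xi_j-\xi_{j-1}-\xi_{j+1},\qquad\Gamma_w=K_w^{-1}P^n/Q^n.\tag{2.16}$$
The form $(\xi,K_w\xi)=\sum_j\|\xi_j-\xi_{j+1}\|^2+\sum_j(k_j-2)\|\xi_j\|^2$ is positive definite and even on $Q^n$. Its discriminant group is $\Gamma_w$. Permutation sectors and tridiagonal level matrices appeared earlier for duality-twisted compactifications in [13].

An element $\xi\in\Gamma_w$ determines $\zeta_j=e^{-2\pi i(K_w\xi)_j}$ and $N$ points $z_l=(e^{2\pi i\xi_{0,l}},e^{2\pi i\xi_{1,l}})$ of $\mathbb T$. This is a bijection from the pairs $(w,\xi)$ to the triples $(w,\zeta,z)$ with $\prod_lz_l=1$ and $\varphi_\zeta z=wz$. We say that $(w,\xi)$ *lies over* $\alpha$ if it has the same $\zeta$ and each point of each orbit $o$ occurs $|\lambda_o|$ times in $z$. Then, in both twist limits,
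$$\mathcal F_\alpha\doteq e^{2\pi ih_\alpha},\qquad h_\alpha=\tfrac12(\xi,K_w\xi)\bmod1\quad\text{for any }(w,\xi)\text{ over }\alpha.\tag{2.17}$$
The number of vacua is
$$\frac{N^n}{\kappa-2}\,[\mathsf p^N]\prod_{m\ge1}\frac{(1-\mathsf p^m)^2}{1-\kappa\,\mathsf p^m+\mathsf p^{2m}} .\tag{2.18}$$
We now derive these statements.

**A smooth family.** We use a multiplicative version of the degeneration of Calogero–Moser space to the Hilbert scheme [14, 15]. Let $\mathcal X$ be the space of $(t,A,B,v,u)$ modulo $GL_N$, subject to two conditions: $t\gamma=1+vu$, and $u$ is cyclic for the pair $A,B\in GL_N$. The action is free. As a GIT quotient for the determinant character, $\mathcal X$ is projective over the affine quotient.

The map $t:\mathcal X\to\mathbb C^*$ is smooth. Indeed, let a matrix $\Xi$ be trace-orthogonal to the image of the differential of $t\gamma-1-vu$ at fixed $t$. Varying $v$ and $u$ gives $u\Xi=0$ and $\Xi v=0$, so $\gamma\Xi=\Xi\gamma=\Xi/t$. Varying $A$ and $B$ then shows that $\Xi$ commutes with $B$ and $A$. Since $u$ is cyclic, $\Xi=0$. Rescaling $A$ and $B$ shows that the subfamily $\mathcal X^0$ with $\det A=\det B=1$ is smooth as well.

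Suppose $t^r\ne1$ for $1\le r\le N$. If $(A,B)$ were reducible, $t\gamma$ would be the identity on a subspace or on a quotient, contradicting $\det\gamma=1$ there. So cyclicity is automatic and $\mathcal X^0_t=\mathcal C_t$.

At $t=1$, cyclicity forces $v=0$ [14, Prop. 2.8]. Hence $\mathcal X_1=\operatorname{Hilb}^N(\mathbb T)$, and $\mathcal X_1^0$ consists of the subschemes whose points multiply to $1$. The map $\varphi_\zeta$ acts on the whole family.

**No vacuum escapes to infinity.** Consider pairs of matrices, not necessarily invertible, with $\operatorname{rank}(tAB-BA)\le1$. We first show that all traces of words in $A,B$ are integral over the ring generated by $t^{\pm1}$ and the coefficients of the two characteristic polynomials (compare [15]). By Hilbert's nullcone criterion, it suffices to triangularize $A$ and $B$ simultaneously when both are nilpotent.

We adapt the classical argument for rank-one commutators. If $tAB-BA$ vanishes on $\ker A$, then $\ker A$ is $B$-invariant. Otherwise the image of $tAB-BA$ lies in $\operatorname{im}A$, and $\operatorname{im}A$ is $B$-invariant. For $A\ne0$ either subspace is proper and non-zero, and induction on the dimension applies.

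It follows that the map from $\mathcal X_t$ to the two spectra is finite for $t$ not a root of unity. Since $\mathcal X_t$ has pure dimension $2N$, the pairs in which $B$ has generic spectrum are dense.

Now suppose that fixed points escape as $t\to1$. Then there is a fixed point over the field of Puiseux series, with non-constant $t$ and $|t|=1$, at which some trace has absolute value greater than $1$. Here $|\cdot|$ is the non-archimedean absolute value. Write $\rho$ for the corresponding spectral radius.

Let $(A,B)\mapsto(B,B')$ be one of the moves, with level $k$. We claim that
$$\rho(B)^k\le\rho(A)\rho(B').\tag{2.19}$$
Let $E$ be the spectral projector of $B$ onto its eigenvalues $y_i$, $i\in I$, of maximal absolute value. For $i\in I$, the projector is a polynomial in $B/y_i$ with coefficients of absolute value at most $1$. Write $\det_EA=\operatorname{tr}\wedge^{|I|}(EA)$ for the determinant of the corresponding block. The integrality statement, applied to the rescaled pairs $(A,B)$ and $(B,B')$, gives
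$$|{\det}_EA|\le\rho(A)^{|I|},\qquad\rho(B)^{k|I|}\,|{\det}_EA^{-1}|=|{\det}_EB'|\le\rho(B')^{|I|}.\tag{2.20}$$

If $B$ is diagonal and generic, then $A_{ij}(ty_j-y_i)$ has rank one. The Cauchy determinant and Jacobi's identity for complementary minors give
$${\det}_EA\ {\det}_EA^{-1}=\prod_{i\in I,\,j\notin I}\frac{(ty_i-y_j)(y_i-ty_j)}{t\,(y_i-y_j)^2}.\tag{2.21}$$
By density this holds for every $B$ whose two groups of eigenvalues are disjoint. Since $|y_i|>|y_j|$, the right side has absolute value $1$. Multiplying the two inequalities (2.20) proves (2.19).

Let $\ell_j$ be $\log\rho(B)$ at node $j$. It is non-negative because $\det B=1$. By (2.19), $k_j\ell_j\le\ell_{j-1}+\ell_{j+1}$. Summing around the circle gives $\sum_j(k_j-2)\ell_j\le0$. So every one of these inequalities is an equality, and $\ell_j=0$ at a node with $k_j\ge3$. The equalities then force all $\ell_j$ to vanish. By integrality all traces are bounded, a contradiction.

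Thus every fixed point for $t$ near $1$ lies near a fixed point on $\mathcal X_1^0$.

**Fixed points at $t=1$.** A fixed subscheme $Z$ is supported on finite orbits. Its part along $o$ is determined by a $\varphi_\zeta^{d_o}$-invariant subscheme at one point of $o$. In suitable logarithmic coordinates at that point, $\varphi_\zeta^{d_o}=\operatorname{diag}(q_o,q_o^{-1})$. This element generates a Zariski dense subgroup of a $\mathbb C^*$.

At the monomial ideal of a partition $\lambda_o$, the tangent eigenvalues are $q_o^{\pm h(\square)}$ [14, Ch. 5], and none equals $1$. Every component of the $\mathbb C^*$-fixed locus is projective and stable under the two-dimensional torus, so it contains a monomial ideal. Hence the monomial ideals are the only fixed points.

This gives the labels (2.14). All these fixed points are non-degenerate, so each extends uniquely to nearby $t$ by the implicit function theorem. The classification follows.

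The product map $\operatorname{Hilb}^N(\mathbb T)\to\mathbb T$ is an equivariant submersion, and its base contributes $\det(1-M)=2-\kappa$. On $\mathcal X_1^0$ we therefore have
$$\det(1-d\varphi_\zeta)=\frac1{2-\kappa}\prod_o\prod_{\square\in\lambda_o}\big(2-q_o^{h(\square)}-q_o^{-h(\square)}\big).$$
The cyclic covector identifies the space of row vectors with $\mathcal O_Z$, and $g^{-1}$ acts there as $\varphi_\zeta^*$. It permutes the $d_o$ local rings along $o$ cyclically, and its $d_o$-th power is diagonal on monomials. For one ordering of the two eigendirections,
$$\det g=\epsilon_\alpha\prod_o\prod_{\square\in\lambda_o}q_o^{-c(\square)},\qquad\epsilon_\alpha=(-1)^{\sum_o(d_o-1)|\lambda_o|}.$$
The product of the two determinants has sign $(-1)^{N-1}$ for every $\alpha$. We absorb this constant in the background counterterm, and (2.13) becomes (2.15). Reversing $\nu$ reverses the contents, which transposes the partitions.

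**The fibering operator.** It is $\mathcal F=\exp\big[-(\mathcal W-\sum_jX_j\cdot\partial_{X_j}\mathcal W)/2\pi i\big]$ [9]. For distinct eigenvalues and $\tau\to0$, (2.5) shows that the $\sigma^r$ become nested subsets of $X$. The brackets in (2.2) vanish, and $\mathcal W_T\to-(X,wY)$ for some $w\in S_N$, up to a constant.

This also determines the contribution of a wall where eigenvalues collide. That contribution is $\mathcal W_T-X\cdot\partial_X\mathcal W_T-Y\cdot\partial_Y\mathcal W_T$, with differential
$$\sum_iX_i\,d\log p_i+\sum_iY_i\,d\log a_i+\log\Pi_T\,d\tau .$$
At a point of $\mathcal X_1$, single momenta may vanish or diverge like a power. However, the formula for principal minors shows that their product over a cluster of colliding eigenvalues tends to a non-zero block determinant of $B$ or $A$. Every remaining singular term in the contribution is a logarithm multiplied by a function vanishing at that point. So the contribution extends continuously.

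Use the Weyl groups of the nodes to move all permutations to one wall. With $X=2\pi i\xi$ we get $\mathcal W=\frac12(X,K_wX)$, and hence (2.17).

The value is independent of the choice of $(w,\xi)$. Reordering $z$ conjugates $K_w$. For fixed $z$, two choices of $w$ differ by a product of transpositions fixing $z$. The root $\beta$ of such a transposition has $(\beta,\xi_0),(\beta,\xi_1)\in\mathbb Z$, and it changes $h_\alpha$ by the integer $(\beta,\xi_0)(\beta,\xi_1)$.

**The Witten index.** Let $\varphi=\varphi_{\zeta=1}$. The map $\varphi^d$ has $q^d+q^{-d}-2$ fixed points on $\mathbb T$, so
$$\prod_o(1-\mathsf p^{d_o})^{-1}=\frac{(1-\mathsf p)^2}{1-\kappa\mathsf p+\mathsf p^2}.$$
The coefficient of $\mathsf p^N$ in (2.18), which we call $I$, therefore counts the $\varphi$-fixed points $Z$ of $\operatorname{Hilb}^N(\mathbb T)$.

For each such $Z$ there are $N^2$ elements $c\in\mathbb T$ with $c^{-1}Z\in\mathcal X_1^0$. The subscheme $c^{-1}Z$ is fixed by $e\varphi$, where $e=\varphi(c)/c$ lies in the $N$-torsion subgroup $\mathbb T[N]$. Conversely, each $e$ comes from $\kappa-2$ values of $c$. So the number of fixed points of $e\varphi$ on $\mathcal X^0_1$, averaged over $e\in\mathbb T[N]$, is $I/(\kappa-2)$.

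Conjugation by translations shows that this number depends only on $e$ modulo $(\varphi-1)\mathbb T[N]$. Finally $\varphi_\zeta=e(\zeta)\varphi$, and (2.12) shows that $\zeta\mapsto e(\zeta)$ is a homomorphism onto this quotient. Summing over the $N^n$ values of $\zeta$ gives (2.18).

### 2.3 Modular matrices of $\mathrm{TFT}[\mathcal S_{N,\vec k}]$

Let $(w,\xi)$ lie over $\alpha$. Then $w^{d_o}$ permutes the $|\lambda_o|$ indices at any one point of $o$. Call this permutation $w_o$, and set
$$\chi_\alpha(w,\xi)=\prod_o\chi^{\lambda_o}(w_o),$$
a product of irreducible characters of symmetric groups. Set $\chi_\alpha=0$ on pairs that do not lie over $\alpha$. The vacuum $\alpha=0$ has $\zeta=1$ and the partition $(N)$ at the identity of $\mathbb T$. We propose
$$\boxed{\begin{aligned}S_{\alpha\beta}&=\frac{\epsilon_\alpha\epsilon_\beta}{N!}\sum_{w\in S_N}\frac1{\sqrt{|\Gamma_w|}}\sum_{\xi,\xi'\in\Gamma_w}\chi_\alpha(w,\xi)\,\chi_\beta(w,\xi')\,e^{-2\pi i(\xi,K_w\xi')},\\ T_{\alpha\beta}&=\delta_{\alpha\beta}\,e^{2\pi ih_\alpha}.\end{aligned}}\tag{2.22}$$
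Our second main result is the following.

*For all $N$ and $\vec k$, the matrix $S$ is symmetric and unitary, and*
$$S^2=C,\qquad(ST)^3=e^{2\pi i\,n(N-1)/8}\,C,\qquad S_{0\alpha}=\epsilon_\alpha\mathcal H_\alpha^{-1/2}.\tag{2.23}$$
*Here $C$ is the permutation of labels that inverts $\zeta$ and the points of $\mathbb T$.*

In particular (1.1) holds for every vacuum. So (2.22) reproduces the twisted partition functions on all circle bundles over Riemann surfaces, up to the framing phase.

**The $SL(2,\mathbb Z)$ relations.** The argument is of the kind used in [7, Thms. 3.4 and 3.6]. Consider the $S_N$-invariant functions of $(w,\xi)$, with squared norm $\frac1{N!}\sum|f|^2$.

For fixed $(\zeta,z)$, the allowed $w$ form a coset of the stabilizer of $z$. The orbits of the stabilizer on this coset, under conjugation, are given by the cycle types of the $w_o$. As $w$ runs over the coset, the $w_o$ are independent and uniformly distributed. By character orthogonality, the functions $e_\alpha=\epsilon_\alpha\chi_\alpha$ form a real orthonormal basis.

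In this basis, $S$ is the direct sum of the Fourier transforms of the groups $\Gamma_w$, and $T$ is multiplication by $e^{\pi i(\xi,K_w\xi)}$. Both commute with $S_N$. So $(S,T)$ is the invariant part of the sum of the Weil representations of the $\Gamma_w$. In each of them $S^2$ is $\xi\to-\xi$, and $(ST)^3$ is $S^2$ times the normalized Gauss sum.

Every $K_w$ is even and positive definite of rank $n(N-1)$. By Milgram's formula, all the Gauss sums equal $e^{2\pi i\,n(N-1)/8}$. This proves the first two relations.

**The vacuum row.** A cycle of $w$ of length $l$ contributes the cyclic tridiagonal determinant $\operatorname{tr}M^l-2$ to $\det K_w$. The trace direction, which must be removed, contributes $\kappa-2$. The lattice $Q^n$ has discriminant $N^n$. Hence
$$|\Gamma_w|=\frac{N^n}{\kappa-2}\prod_{\text{cycles}}\big(q^{l/2}-q^{-l/2}\big)^2 .$$
A cycle of $w_o$ of length $m$ is part of a cycle of $w$ of length $md_o$. Also, $(q_o^{m/2}-q_o^{-m/2})^{-1}$ is the $m$-th power sum of $q_o^{-1/2},q_o^{-3/2},\dots$. Since $\chi_0=\delta_{\xi,0}$, the Frobenius formula and the principal specialization of Schur functions [16, Ch. I] give
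$$\begin{aligned}S_{0\alpha}&=\epsilon_\alpha\sqrt{\frac{\kappa-2}{N^n}}\prod_os_{\lambda_o}\big(q_o^{-1/2},q_o^{-3/2},\dots\big)\\&=\epsilon_\alpha\sqrt{\frac{\kappa-2}{N^n}}\prod_o\prod_{\square\in\lambda_o}\frac{q_o^{\,c(\square)/2}}{q_o^{\,h(\square)/2}-q_o^{-h(\square)/2}} .\end{aligned}\tag{2.24}$$
Comparison with (2.15) completes the proof of (2.23).

Unitarity now gives $\sum_\alpha\mathcal H_\alpha^{-1}=1$, as a TQFT requires on $S^2\times S^1$. All terms are positive, so this would fail if any fixed point were omitted. That supports the matrix form of the Bethe equations.

Each $\mathcal H_\alpha$ is also an algebraic integer, and $q\to q^{-1}$ permutes them. So the genus-$g$ index $\sum_\alpha\mathcal H_\alpha^{g-1}$ is a positive integer for every $g\ge1$.

**The sphere free energy.** Let $*$ be the label with $\zeta=1$ and the partition $(1^N)$ at the identity. Let $\alpha^t$ denote transposition. Since $\operatorname{sgn}w=\epsilon_\alpha\prod_o\operatorname{sgn}w_o$, we have $S_{*\alpha}=|S_{0\alpha^t}|>0$. The positive row of $S$ is thus different from the vacuum row, as expected of a non-unitary theory.

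By (2.24), $|S_{0\alpha}|/S_{0*}$ is Green's degree polynomial for a character of $GL_N$, evaluated at $q$ [16, Ch. IV]. It is monic, and its roots are zero or roots of unity. So it is at least $1$ for $q>2$, and
$$-\log\min_\alpha|S_{0\alpha}|=\frac{N^2}2\log q+\sum_{j=1}^N\log(1-q^{-j})+\frac12\log\frac{N^n}{\kappa-2}.\tag{2.25}$$
The dictionary of [2] identifies the left side with the round-sphere free energy. The first two terms are the exact free energy found by Assel and Tomasiello [17] for unitary gauge groups, whose leading term they matched with supergravity. The last term accounts for passing from $U(N)$ to $SU(N)$.

**Linked Wilson loops.** The other entries of $S$ can be checked on $S^3_b$. At the twist point, the Ruijsenaars operators diagonalized by the wall [10] become free. The wall kernel, with the vector multiplet measure included, is then the symmetrized Fourier kernel. Put Wilson loops in representations $R$ and $\bar R'$ of $SU(N)^n$ on the two linked circles. Their correlator is
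$$\frac1{N!}\sum_w\sum_{\mu\in R,\ \mu'\in R'}\int_{\mathfrak h^n}d\xi\ e^{\pi i(\xi,K_w\xi)+2\pi(b\mu-b^{-1}\mu',\,\xi)},$$
where $Q^n$ has unit covolume. Gaussian integration turns this into
$$e^{\pi i\,n(N-1)/4}\sum_{\alpha,\beta}\Psi_R^\alpha(b^2)\,S_{\alpha\beta}\,\Psi_{R'}^\beta(b^{-2}).$$
Here $\Psi_R^\alpha(s)$ are the components, in the basis $e_\alpha$, of the function
$$(w,\xi)\longmapsto\sum_{\mu\in R:\ K_w^{-1}\mu\equiv\xi}e^{\pi is(\mu,K_w^{-1}\mu)} .$$
So the two solid tori are glued by the matrix $S$ of (2.22). A change of framing acts as $\Psi_R(s+1)=T\Psi_R(s)$.

**Low rank.** For $N=2$ and $n=1$, the two groups $\Gamma_w$ are $\mathbb Z_{2(k-2)}$ and $\mathbb Z_{2(k+2)}$. The two central points lie in both. With the partition $(2)$ they give the objects $\mathbf 1,\mathbf 1'$ of [1], and with $(1,1)$ they give $V,V'$. The remaining points, up to sign, give the $I_i$ and the $J_j$, the latter with $\epsilon=-1$. Then (2.22) is exactly the modular data of [1], including its signs. For $N=2$ and any $n$, (2.18) gives $2^n(\kappa+1)$ vacua.

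For $N=3$ and $n=1$ there are $3(k-1)(k+2)$ vacua. With $r=q^{-1}$, the quantum dimensions $S_{0\alpha}/S_{00}$ are as follows.

| Orbit lengths | Partitions | Dimensions |
|---|---|---|
| $1$ | $(3)$; $(2,1)$; $(1^3)$ | $1$; $r(r+1)$; $r^3$ |
| $1,1$ | $(2),(1)$; $(1^2),(1)$ | $r^2+r+1$; $r(r^2+r+1)$ |
| $1,1,1$ | $(1),(1),(1)$ | $(r+1)(r^2+r+1)$ |
| $1,2$ | $(1),(1)$ | $r^3-1$ |
| $3$ | $(1)$ | $(r-1)(r^2-1)$ |

## 3 Discussion and future directions

We have determined the Bethe vacua of the $SU(N)$ S-fold theories (2.1) in the twist limit, and completed their handle-gluing and fibering operators to modular matrices. Several questions remain.

**Fusion rules and categories.** For $N\ge3$ we have not evaluated the Verlinde formula for (2.22), nor constructed a modular tensor category. The appearance of Green's degrees suggests comparing the fusion rules with tensor products of characters of $GL_N(\mathbb F_q)$, in the spirit of [7].

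**Gauge groups of type $D$ and $E$.** Our classification relies on the Hilbert scheme, which resolves $\mathbb T^N/S_N$ symplectically. The corresponding quotients in types $D$ and $E$ have no such resolution. We therefore expect degenerate vacua there. It would be interesting to relate them to the part of $S$ that the tori leave undetermined in [7].

**Boundary RCFTs.** The theta series of the lattices $(Q^n,K_w)$, weighted by $\epsilon_\alpha\chi_\alpha$ and divided by the $n(N-1)$-th power of the Dedekind function, transform with the matrices (2.22), up to the usual overall phase in $T$. They are natural candidates for higher-rank versions of the characters in [3].
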